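\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\numberwithin{equation}{section}
\def\ep{\varepsilon}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\pO{\partial\Omega}
\def\LL{\mathcal L}
\def\SS{\mathcal S}
\def\TT{\mathcal T}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Nonlocal Neumann problems]{The boundary condition selected by a nonlocal Neumann problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the local limit of nonlocal diffusion in a bounded $C^1$ domain, with jumps out of the domain suppressed, for every compactly supported jump law with mean zero and nondegenerate covariance. The law need not be symmetric or have a density. The limit is the heat equation with an oblique derivative condition, whose direction is a continuous function of the normal and is computed from a problem on a half line. This is the Neumann condition for even kernels, but not for some smooth kernels arbitrarily close to radial ones. We also obtain an invariance principle for nonreversible random walks, on a lattice or not, in curved domains.
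\end{abstract}

\maketitle

\section{Introduction}

We ask which local problem is approximated by a nonlocal ``Neumann'' problem when the jumps are only assumed to be bounded and centered. The limit equation is always the heat equation. The boundary condition is in general not the Neumann condition, and we determine it.

Let $N\ge2$ and let $\Omega\subset\RR^N$ be a bounded $C^1$ domain with exterior unit normal $\eta(y)$. Let $\mu$ be a finite positive Borel measure on the closed unit ball $B$ with
\begin{equation}\label{mom}
\int z\,d\mu=0,\qquad \int z_iz_j\,d\mu=2\delta_{ij}.
\end{equation}
Every compactly supported centered law with nondegenerate covariance takes this form after a linear change of $x$ and of $t$. For $u_0\in C(\overline\Omega)$ and $g\in C(\overline\Omega\times B\times[0,T])$ we consider
\begin{equation}\label{NL}
\begin{aligned}
u^\ep_t(x,t)&=\frac1{\ep^2}\int_{\{x+\ep z\in\Omega\}}\big(u^\ep(x+\ep z,t)-u^\ep(x,t)\big)\,\mu(dz)\\
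&\quad+\frac1\ep\int_{\{x+\ep z\notin\Omega\}}g(x,z,t)\,\mu(dz),\qquad u^\ep(\cdot,0)=u_0 .
\end{aligned}
\end{equation}
An individual at $x$ attempts the jump $\ep z$ at rate $\ep^{-2}\mu(dz)$, and does not move if the jump would take it out of $\Omega$. The last term prescribes a flux.

Cort\'azar, Elgueta, Rossi and Wolanski \cite{CERW} introduced this approximation for measures with a continuous radial density. In $C^{2+\alpha}$ domains they proved convergence to the Neumann problem for the heat equation. Their convergence is uniform when $g=0$, and holds in $L^1$ or weakly for two choices of the flux. Later work covers nonlinear equations \cite{AMRT}, Lipschitz domains \cite{DLM}, anisotropic even kernels and rates \cite{Po,AH,AHK}, and the simple random walk in rough domains \cite{BC}. In all these results the jumps are symmetric. Lebesgue or counting measure is then reversible, and the boundary condition is the natural one for an energy. Without symmetry there is no such energy, and the invariant measure is unknown.

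The following heuristic argument suggests the answer. Near a boundary point with normal $\eta$, let $s<0$ be the signed distance to $\pO$ in units of $\ep$. This variable should reach local equilibrium quickly. Its density $n\ge0$, extended by zero to $s>0$, then solves
\begin{equation}\label{cell}
\int n(s-z\cdot\eta)\,\mu(dz)=n(s)\,\mu\{z:\ s+z\cdot\eta<0\}\qquad\text{for a.e. }s<0 .
\end{equation}
The suppressed jumps are distributed according to
\begin{equation}\label{pi}
\pi_\eta(dz)=\Big(\int_{-(z\cdot\eta)_+}^0n(s)\,ds\Big)\mu(dz),\qquad\text{normalized by }\int z\cdot\eta\,d\pi_\eta=1 .
\end{equation}
Each of them contributes $\ep^{-1}(g-z\cdot\nabla u)$ to the equation, and these large terms must cancel on average.

Our first result shows that \eqref{pi} is well defined.

\begin{teo}\label{T1}
For every unit vector $\eta$, equation \eqref{cell} has a nontrivial solution $0\le n\in L^1_{loc}((-\infty,0])$. The measure $\pi_\eta$ does not depend on the choice of this solution, and $\eta\mapsto\pi_\eta$ is continuous in total variation.
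\end{teo}

We set
$$
\gamma(\eta)=\int z\,\pi_\eta(dz),\qquad \bar g(y,t)=\int g(y,z,t)\,\pi_{\eta(y)}(dz),
$$
so that $\gamma(\eta)\cdot\eta=1$. On $\pO$ we write $\gamma$ for $\gamma(\eta(y))$. The expected limit is
\begin{equation}\label{loc}
\begin{cases}
u_t=\Delta u&\text{in }\Omega\times(0,T),\\
\gamma\cdot\nabla u=\bar g&\text{on }\pO\times(0,T),\\
u(\cdot,0)=u_0&\text{in }\Omega .
\end{cases}
\end{equation}
Since the data are merely continuous, we define its solution by duality. A \emph{fundamental pair} from $x\in\overline\Omega$ consists of a weakly continuous family $(p_t)_{t\ge0}$ of probability measures on $\overline\Omega$ and a positive Radon measure $\sigma$ on $\pO\times[0,\infty)$ such that
\begin{equation}\label{fund}
\int\phi\,dp_t=\phi(x)+\int_0^t\!\!\int\Delta\phi\,dp_{t'}\,dt'-\int_{\pO\times[0,t]}\gamma\cdot\nabla\phi\,d\sigma
\end{equation}
for all $\phi\in C^2(\RR^N)$ and $t\ge0$. The solution of \eqref{loc} is
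\begin{equation}\label{sol}
u(x,t)=\int u_0\,dp_t+\int_{\pO\times[0,t]}\bar g(y,t-t')\,\sigma(dy,dt').
\end{equation}
If \eqref{loc} has a solution that is the restriction of a $C^{2,1}$ function, then using it as a test function in \eqref{fund} shows that it equals \eqref{sol}.

Call $\eta$ \emph{arithmetic} if there is $\ell>0$ such that $z\cdot\eta\in\ell\ZZ$ for $\mu$-a.e.\ $z$. There are at most countably many such directions. Indeed, the vectors $\eta/\ell$ lie in the group $\{a:\ a\cdot z\in\ZZ\ \mu\text{-a.e.}\}$, which by \eqref{mom} has no nonzero element of length less than $1$. For uniform convergence we use the following condition.

\smallskip
\noindent{\bf(F)} For each arithmetic $\eta_0$, the set $\{y\in\pO:\eta(y)=\eta_0\}$ differs from its interior in $\pO$ by a set of zero surface measure.
\smallskip

Condition (F) is void if $\mu$ has a nonzero absolutely continuous part. For every $\mu$, it holds in convex $C^1$ domains and in real analytic domains. It also holds for almost every rotation of any $C^1$ domain, since the distribution of the normal has at most countably many atoms.

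Our main result is the following.

\begin{teo}\label{T2}
Let $\Omega$ be a bounded $C^1$ domain and let $\mu$ satisfy \eqref{mom}. There is exactly one fundamental pair from each $x\in\overline\Omega$, and the function \eqref{sol} is continuous in $\overline\Omega\times[0,T]$. As $\ep\to0$,
$$
\sup_{t\in[0,T]}\|u^\ep(\cdot,t)-u(\cdot,t)\|_{L^p(\Omega)}\to0\qquad\text{for every }p<\infty .
$$
If {\rm(F)} holds, then $u^\ep\to u$ uniformly in $\Omega\times[0,T]$.
\end{teo}

We can now say exactly when the Neumann problem is approximated. The criterion does not involve the domain.

\begin{coro}\label{C1}
For $g=0$, the limit solves the Neumann problem for every $u_0$ if and only if $\gamma(\eta)=\eta$ for all unit vectors $\eta$. In that case, for any $g$, the limit is the weak solution of the Neumann problem with flux $\bar g$.

The criterion holds if $\mu$ is even. It fails for
\begin{equation}\label{ex}
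\mu=\big(1+\beta z_1(z_N^2-a)\big)\mu_0,\qquad a=\tfrac12\int z_1^2z_N^2\,d\mu_0,\quad 0<\beta\le1,
\end{equation}
whenever $\mu_0$ is a radial measure satisfying \eqref{mom}.
\end{coro}

Thus an arbitrarily small smooth perturbation of a kernel in \cite{CERW}, with the same mass, mean and covariance, changes the boundary condition.

Up to errors that tend to zero uniformly, the two fluxes of \cite{CERW} are $g=(z\cdot\eta(x))g_0$ and $g=C_2g_0$. The first gives $\bar g=g_0$ for every $\mu$. The second gives $\bar g=C_2\pi_\eta(B)g_0$, which equals $g_0$ for the kernels and the constant $C_2$ of that paper.

The theorem also extends Donsker's theorem to domains.

\begin{coro}\label{C2}
Assume {\rm(F)} and let $x_\ep\in\Omega$ tend to $x$. The jump process described after \eqref{NL}, started at $x_\ep$, converges in law to the diffusion with transition probabilities $p_t$. This is Brownian motion with generator $\Delta$, reflected in the direction $-\gamma$.
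\end{coro}

Oblique reflection along coordinate faces is classical for lattice walks \cite{FMM}. Stroock and Varadhan \cite{SV} approximated reflected diffusions by chains whose drift near the boundary already has the desired direction. Here that direction must be found by averaging. For a lattice walk in a ball, for instance, the boundary looks at almost every point like a quasiperiodic staircase.

The closest results in homogenization concern oscillating Neumann and oblique conditions with regular periodic coefficients \cite{BDLS,CK1,CK2}. Oblique conditions are treated in half spaces in \cite{CK2}. Rational normals play a similar exceptional role in \cite{Fe}.

There are two difficulties. First, the chain behind \eqref{cell} has discontinuous transitions and may have no smoothing effect, so it could have singular invariant measures. We exclude them by an entropy inequality whose constant depends only on the variance of the jumps. Second, $\gamma$ is only known to be continuous, so we lack the barriers used in \cite{CERW}. We replace them by an $L^q$ estimate for the boundary flux that is uniform in $\ep$.

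Several ideas are borrowed. The role of absolutely continuous invariant measures comes from \cite{PV}, and the entropy of random walks from \cite{KV}. Both estimates use the Littlewood--Paley identity \cite{St} and Bellman functions in the spirit of \cite{DV}. That a cone constraint can improve integrability is known for differential operators \cite{DR,GRS}. For reflection in the plane it follows from the theory of conjugate functions; compare \cite{BCMR}. The use of singular integrals for oblique problems goes back to \cite{Ca,KP}.

Our results are qualitative. We obtain no rate, and we do not claim uniform convergence when (F) fails.

Section \ref{S2} contains the elementary facts about \eqref{NL}. Theorem \ref{T1} is proved in Section \ref{S3}. The $L^q$ estimate occupies Section \ref{S4} and gives uniqueness for the limit in Section \ref{S5}. Theorem \ref{T2} is proved in Section \ref{S6}, and the corollaries in Section \ref{S7}.

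\section{Existence and a first estimate}\label{S2}

Let $L_\ep u^\ep$ be the first term on the right of \eqref{NL}. The operator $L_\ep$ is bounded on the bounded Borel functions on $\Omega$, so \eqref{NL} has a unique solution in this space. Let $p^\ep_t$ be the law of the process generated by $L_\ep$ with initial law $f$, and put
$$
\Pi^\ep(dy,dz,dt)=\ep^{-1}1_{\{y+\ep z\notin\Omega\}}\,p^\ep_t(dy)\,\mu(dz)\,dt .
$$
Duhamel's formula reads
\begin{equation}\label{duh}
\int u^\ep(\cdot,t)\,df=\int u_0\,dp^\ep_t+\int_{\{t'\le t\}}g(y,z,t-t')\,\Pi^\ep(dy,dz,dt').
\end{equation}

Let $d$ be the signed distance to $\pO$, negative in $\Omega$. Extend $\eta$ to a continuous unit field near $\pO$. Almost everywhere, $\nabla d$ is the normal at a nearest boundary point. Hence, for each $R$,
\begin{equation}\label{flat}
d(y+\ep z)=d(y)+\ep z\cdot\eta(y)+o(\ep)\quad\text{uniformly for }|d(y)|\le R\ep,\ |z|\le R .
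\end{equation}
Truncating and mollifying $d$ also gives, for each $\delta>0$, a smooth function $\phi_\delta$ with $|\phi_\delta|\le\delta$ and with $|\nabla\phi_\delta-\eta|\le\delta$ near $\pO$.

Set
$$
r_\ep(y)=\mu\{z:y+\ep z\notin\Omega\},\qquad b_\ep(y)=\int_{\{y+\ep z\notin\Omega\}}z\,d\mu,
$$
and $[F]_\ep(y)=\sup_{|y'-y|\le\ep}|F(y')|$. Taylor's formula and \eqref{mom} give
\begin{equation}\label{tay}
|L_\ep\phi-\Delta\phi+\ep^{-1}b_\ep\cdot\nabla\phi|\le C\ep[D^3\phi]_\ep+Cr_\ep[D^2\phi]_\ep .
\end{equation}

\begin{lema}\label{L21}
There is $\kappa\in(0,1)$ such that $\kappa|b_\ep|\le\kappa r_\ep\le b_\ep\cdot\eta$ for small $\ep$. Moreover, for small $\delta$, for $\ep\le\ep(\delta)$ and for every $f$,
\begin{equation}\label{mod}
\Pi^\ep\{t_1\le t\le t_2\}\le C\delta+C_\delta(t_2-t_1).
\end{equation}
\end{lema}

\begin{proof}
Let $c=1/(6\mu(B))$. By \eqref{mom}, $\int(z\cdot\eta)_+d\mu\ge\frac12\int(z\cdot\eta)^2d\mu=1$. Hence $\mu\{z\cdot\eta\ge3c\}\ge1/2$. If $d(y)\ge-2c\ep$, then by \eqref{flat} all these jumps are suppressed, and every suppressed jump has $z\cdot\eta\ge-o(1)$. Thus $b_\ep\cdot\eta\ge c$. If $d(y)<-2c\ep$, every suppressed jump has $z\cdot\eta\ge c$. The first assertion follows.

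To obtain \eqref{mod}, integrate $\frac d{dt}\int\phi_\delta\,dp^\ep_t=\int L_\ep\phi_\delta\,dp^\ep_t$ in time. Then use \eqref{tay} and $b_\ep\cdot\nabla\phi_\delta\ge(\kappa-\delta)r_\ep$.
\end{proof}

After Theorem \ref{T1} has been proved, we decrease $\kappa$ so that $\kappa|\gamma|\le1$. Taking $\phi=\phi_\delta$ in \eqref{fund} then shows that \eqref{mod} also holds for the measure $\sigma$ of any fundamental pair.

\section{The problem on the half line}\label{S3}

In this section $\varrho$ is a probability measure on $[-1,1]$ with mean zero and variance at least $v=1/\mu(B)$. The law $\varrho_\eta$ of $z\cdot\eta$ under $\mu/\mu(B)$ is an example. Constants depend only on $v$.

Let $c_0=v/4$. Since $\int\xi_\pm\,d\varrho\ge v/2$, the restrictions $\varrho_>$ of $\varrho$ to $(c_0,1]$ and $\varrho_<$ of $\varrho$ to $[-1,-c_0)$ have mass at least $c_0$. Fix an integer $k>2/c_0$. We call $\varrho$ arithmetic if it is carried by some $\ell\ZZ$. The largest such $\ell$ is its span.

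\begin{defi}
A \emph{stationary pair} is a positive Radon measure $\nu$ on $(-\infty,0]$ together with a measure $\Pi=\theta(s,\xi)\,\nu(ds)\varrho(d\xi)$, where $0\le\theta\le1$, $\theta=1$ if $s+\xi>0$, $\theta=0$ if $s+\xi<0$, and
\begin{equation}\label{bal}
\int\big(\phi(s+\xi)-\phi(s)\big)\,d(\nu\otimes\varrho-\Pi)=0\qquad\text{for all }\phi\in C_c(\RR).
\end{equation}
It is \emph{normalized} if $\Pi$ has mass $1$.
\end{defi}

Thus $\nu$ is invariant for the chain $P$ that draws a step $\xi$ and rejects it with probability $\theta(s,\xi)$. Leaving $\theta$ free on $\{s+\xi=0\}$ makes the definition stable under vague convergence of $(\varrho,\nu,\Pi)$. For $\nu=n\,ds$ and $\varrho=\varrho_\eta$, the definition reduces to \eqref{cell}.

Let $Q\le P$ be the kernel of the accepted steps. Let $\Pi^0$ and $\Pi^1$ be the images of $\Pi$ under $(s,\xi)\mapsto s$ and $(s,\xi)\mapsto s+\xi$.

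When $\varrho$ is arithmetic with span $\ell$, we also use the \emph{level chain} on $\{0,1,2,\dots\}$. It moves from $i$ to $i-\xi/\ell$ if this is nonnegative, and otherwise stays at $i$.

\begin{lema}\label{L31}
\begin{enumerate}
\item[(a)] A positive Radon measure $\nu'$ with $\nu'P\le\nu'$ is invariant.
\item[(b)] A normalized pair satisfies $\nu=\sum_{i\ge0}\Pi^0Q^i$, and $\nu([s,s+1])\le C$ for all $s$.
\item[(c)] The level chain has a unique invariant measure up to a factor. Every $\varrho$ has a normalized pair, and the set of normalized triples $(\varrho,\nu,\Pi)$ is compact.
\item[(d)] If $\varrho$ is not arithmetic, any two nonzero absolutely continuous invariant measures are proportional.
\end{enumerate}
\end{lema}

\begin{proof}
A centered walk exceeds every level almost surely. So, from every starting point, there are infinitely many rejections, and all of them occur at points of $[-1,0]$.

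(a) We have $\nu'\ge\sum_i(\nu'-\nu'P)P^i$. The right side gives infinite mass to $[-1,0]$ unless $\nu'=\nu'P$.

(b) Iterating $\nu=\Pi^0+\nu Q$ gives $\nu=\sum_i\Pi^0Q^i+\nu'$ with $\nu'Q=\nu'$. The sum already produces rejections of total mass $1$. Hence $\nu'$ produces none, and therefore $\nu'=0$.

For $A\ge0$, the function $\phi(s)=\min(1-s,A)$ is concave and is nonnegative for $s\le1$. Within distance $c_0/2$ of its corner, $\phi(s)-\int\phi(s+\xi)\,d\varrho\ge c_0^2/2$. By optional stopping, a walk started in $[-1,0]$ makes on average at most $4/c_0^2$ visits to that interval before its first rejection. This gives the bound.

(c) The level chain is irreducible, because a sum of steps can be realized by taking the inward steps first. It is recurrent, so it has a unique invariant measure up to a factor. Placing this measure at the points $-(i+\frac12)\ell$ gives a stationary pair. Compactness follows from (b). A general $\varrho$ is the limit of the laws obtained by rounding $\xi$ at random, without bias, to its neighbors in $j^{-1}\ZZ$. This gives existence.

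(d) Let $n$ be an invariant density and $A=\{n>0\}$. Up to null sets, $(A+\xi)\cap(-\infty,0)\subset A$ for $\varrho$-a.e.\ $\xi$. By continuity of translations, this holds for all $\xi$ in the support of $\varrho$. Taking inward steps first, it holds for all finite sums of such points, and these sums are dense in $\RR$. Hence $A$ is null or has full measure.

If $n_1,n_2$ are invariant densities and $c>0$, then $\min(n_1,cn_2)$ is invariant by (a), and so is $(n_1-cn_2)_+$. The latter is therefore a.e.\ positive or a.e.\ zero, for every $c$.
\end{proof}

For the next two lemmas, $\varrho$ is not arithmetic and $(\nu,\Pi)$ is normalized. Let $\varphi$ be a smooth probability density supported in $[-\frac12,\frac12]$. No constant will depend on $\varphi$. Put
$$
\alpha_0=\nu|_{(-2,0]},\qquad \alpha=\varphi*\alpha_0,\qquad a_\xi=\varphi*(\theta(\cdot,\xi)\nu).
$$
Then $0\le a_\xi\le\alpha$, and $a_\xi=0$ for $\xi<0$.

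We use the Choquet--Deny theorem \cite[XI.9]{F}: bounded continuous solutions of $F*\varrho=F$ on $\RR$ are constant. By compactness of translates, if a bounded Lipschitz function solves this equation on a half line, its oscillation on unit intervals tends to zero at infinity.

\begin{lema}\label{L32}
$\displaystyle\int\alpha\log\alpha-\int(\alpha*\varrho)\log(\alpha*\varrho)\le C$.
\end{lema}

\begin{proof}
Let $n=\varphi*\nu$, $n_\xi=n-a_\xi$, $\psi=\log(1+n)$ and $R=k+3$. We first show that
\begin{equation}\label{IF}
\int_{-R}^\infty\!\int n_\xi(s)\,|\psi(s+\xi)-\psi(s)|\,\varrho(d\xi)\,ds\le C .
\end{equation}
Test the mollified form of \eqref{bal} with $\psi1_{(-R',\infty)}$. The terms due to the cutoff tend to zero as $R'\to\infty$, because $n$ is asymptotically constant on unit intervals and $\varrho$ is centered. Thus
$$
\int_{-R'}^\infty\!\int n_\xi(s)\big(\psi(s+\xi)-\psi(s)\big)\,d\varrho\,ds\to0 .
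$$
For $s<-R$ we have $n_\xi=n$. With $\Psi(x)=x-\log(1+x)\in[0,x]$,
$$
n(s)\big(\psi(s+\xi)-\psi(s)\big)\le\Psi(n(s+\xi))-\Psi(n(s)).
$$
By Lemma \ref{L31}(b), the integral over $(-R',-R)$ is therefore at most $C$. So the integral over $(-R,\infty)$ is at least $-C$. There the positive part of the integrand is at most $1+n(s+\xi)$, and it vanishes for $s>1/2$. This proves \eqref{IF}.

Starting from $\alpha_0$, take $k$ steps with the normalized law $\beta=\varrho_</\varrho_<(\RR)$, and then one step with law $\varrho$. All these steps are accepted, so all the intermediate measures are bounded by $C\nu$. Their mollifications are bounded by $Cn_\xi$ for the next step $\xi$. Applying \eqref{IF} to each step gives
$$
\int\alpha\psi\le\int\tilde\alpha\psi+C,\qquad\tilde\alpha=\alpha*\beta^{*k}*\varrho .
$$
Now $\int\alpha\log\alpha\le\int\alpha\psi$. The inequality $x\log(x/y)\ge x-y$ with $y=1+n$ gives $\int\tilde\alpha\psi\le\int\tilde\alpha\log\tilde\alpha+C$. Finally, by Jensen's inequality, $\int\tilde\alpha\log\tilde\alpha\le\int(\alpha*\varrho)\log(\alpha*\varrho)$.
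\end{proof}

The next step extends the problem to the exterior half line $s>0$. Let $U$ be the renewal measure of the strict ascending ladder heights of the free walk with step law $\varrho$. Thus $U(A)$ is the expected number of strict records in $A$, including the starting point $0$. The duality lemma \cite[XII.2]{F} gives $U*\varrho=U$ on $(0,\infty)$. A positive first step is a ladder step. Hence $U*\varrho_>\le U$, $\varrho_>^{*i}\le U$, and $U([s,s+1])\le C$.

\begin{lema}\label{L33}
The function $h=1+U*\alpha$ satisfies $\int_3^5h\log h\le C$.
\end{lema}

\begin{proof}
Write $E=\int_3^5h\log h$, $W_\xi=U*a_\xi$ and $\LL F=F*\varrho-F$. Then $0\le W_\xi\le h$, and $\LL h=\LL W_\xi=0$ for $s>1$. The function $h$ is bounded and Lipschitz, and $\int_s^{s+1}h\le C$. By the consequence of the Choquet--Deny theorem noted above,
\begin{equation}\label{infty}
\limsup_{s\to\infty}h(s)\le C .
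\end{equation}

\emph{Step 1: two relations between $h$ and $W$.} By Lemma \ref{L31}(b), if the chain starts with law $\Pi^0$, its first rejected proposal has law $\Pi^1$. Until then it coincides with the free walk and stays in $(-\infty,0]$. Restarting the free walk at that proposal does not change its records in $(0,\infty)$. Hence $U*\Pi^0=U*\Pi^1$ on $(0,\infty)$, and so
\begin{equation}\label{con}
\int\big(W_\xi(s-\xi)-W_\xi(s)\big)\,\varrho(d\xi)=0\qquad\text{for }s>1 .
\end{equation}

Among $k$ consecutive steps from $\varrho_>$, started in $(-2,0]$, one must be rejected. Decompose according to the first rejection, and use $\nu Q\le\nu$ and $U*\varrho_>\le U$. We obtain
\begin{equation}\label{dom}
(h-1)*\varrho_>^{*k}(s)\le k\int W_\xi(s-\xi)\,\varrho_>(d\xi).
\end{equation}

\emph{Step 2: entropy production.} Let $H(x,y)=x\log(x/y)-x+y$. This function is nonnegative, convex and homogeneous of degree one. Define
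$$
\begin{aligned}
I(s)&=\int H(h(s-\xi),h(s))\,d\varrho,& D(s)&=\int H(h(s),h(s+\xi))\,d\varrho,\\
K(s)&=\int\frac{W_\xi(s)^2}{h(s)}\,d\varrho,& Z(s)&=\int W_\xi(s)\log\frac{h(s+\xi)}{h(s)}\,d\varrho .
\end{aligned}
$$
The functions $I$ and $D$ are two marginals of the same nonnegative function of $(s,\xi)$.

For $s>1$ we have $I=\LL(h\log h)$ and $h=1+U*\alpha*\varrho$. By subadditivity of $H$, it follows that $I\le U*I_0$ there, where
$$
I_0(s)=\int H(\alpha(s-\xi),\alpha*\varrho(s))\,d\varrho .
$$
The integral of $I_0$ is the quantity bounded in Lemma \ref{L32}. Therefore
\begin{equation}\label{fish}
\int_s^{s+1}(I+D)\le C\qquad\text{for }s\ge2,\qquad\text{and}\qquad\int_1^2I\le C .
\end{equation}
Since $|\log r|\le C(H(1,r)^{1/2}+H(1,r))$, we also have
\begin{equation}\label{logs}
|Z(s)|\le\int h(s)\Big|\log\frac{h(s+\xi)}{h(s)}\Big|\,d\varrho\le C\big(\sqrt{hD}+D\big)(s).
\end{equation}

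Fix a smooth nonincreasing $\chi$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$, and put $\chi_R=\chi(\cdot/R)$. Let $s_0\in\{3,4\}$. If $F\ge0$ is bounded and $\LL F\ge0$ on $(s_0,\infty)$, then
\begin{equation}\label{green}
\int(s-s_0)_+\LL F\le\int_{s_0-1}^{s_0+1}F,\qquad\int(s-s_0)_+^3\LL F\le C\int_{s_0-1}^\infty sF .
\end{equation}
Both follow by moving $\LL$ onto the weight. For the second, multiply the weight by $\chi_R$ and let $R\to\infty$. For the first, let the weight decrease linearly from $s=R$ to the value zero at $s=R'$. The concave corner has the favorable sign, and the corner at $R'$ contributes $O(R/(R'-R))\sup F$. Let $R'\to\infty$ and then $R\to\infty$.

By Jensen's inequality, $\LL K\ge0$ and $\LL D\ge0$ for $s>2$. Put $A=\sqrt{1+E}$. Applying \eqref{green} to $h\log h$ with $s_0=4$, and using \eqref{fish}, gives $\int_2^\infty sD\le CA^2$. Applying it to $K\le h$ and to $D$ with $s_0=3$ then gives
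\begin{equation}\label{three}
\int(s-3)_+(\LL K+\LL D)\le C,\qquad\int(s-3)_+^3\LL D\le CA^2 .
\end{equation}

\emph{Step 3: a convex function.} For $a\ge2$, the function
$$
G(b,r)=\frac{b^2}a+a(r-1-\log r)+b\log r
$$
is convex on $[0,1]\times(0,\infty)$. Indeed, $G_{bb}=2/a$, $G_{br}=1/r$ and $G_{rr}=(a-b)/r^2$. Hence $hG(W/h,Y/h)$ is convex in $(h,W,Y)$. Take $W=W_\xi$ and $Y=h(\cdot+\xi)$, apply Jensen's inequality and integrate in $\xi$. This yields
$$
-\LL Z\le a^{-1}\LL K+a\,\LL D\qquad\text{for }s>2,\ a\ge2 .
$$
At each $s>3$ we choose $a=2+(s-3)/A$. Let $w=(s-3)_+^2/\operatorname{Var}(\varrho)$. Then
$$
w/a\le CA(s-3),\qquad wa\le CA(s-3)+C(s-3)^3/A .
$$
By \eqref{three},
\begin{equation}\label{upper}
-\int w\chi_R\,\LL Z\le CA .
\end{equation}

Let $\omega$ vanish for $s\le2$, equal $1$ for $s\ge k+5$, and be linear in between. The adjoint of $\LL$ maps $w\chi_R$ to $\omega\chi_R$, up to a bounded function supported in $[2,k+5]\cup[R-1,2R+1]$. By \eqref{fish} and \eqref{logs}, the integral of $|Z|$ over the first interval is at most $C$. Over the second it tends to zero, by \eqref{logs} and $\int_2^\infty sD<\infty$. So \eqref{upper} gives
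\begin{equation}\label{upper2}
-\int\omega\chi_RZ\le CA\qquad\text{for large }R .
\end{equation}

\emph{Step 4: conclusion.} Multiply \eqref{con} by $\omega\chi_R\log h$ and integrate:
$$
-\int\omega\chi_RZ=\iint W_\xi(s-\xi)\big[(\omega\chi_R)(s)-(\omega\chi_R)(s-\xi)\big]\log h(s)\,d\varrho\,ds .
$$
By \eqref{infty}, the region $s\ge R$ contributes at least $-C$ when $R$ is large. Elsewhere the integrand is nonnegative, since $W_\xi=0$ for $\xi<0$. For $3\le s\le k+5$ and $\xi>c_0$, the bracket is at least $c_0/(k+3)$. By \eqref{dom},
$$
-\int\omega\chi_RZ\ge c\int\big((h1_{[3,5]})*\varrho_>^{*k}\big)\log h-C .
$$
We have $(h1_{[3,5]})*\varrho_>^{*i}\le h$ for every $i$. We may therefore remove the $k$ steps one at a time, each at a cost bounded by \eqref{fish} and \eqref{logs}. The last integral is thus at least $c_0^kE-C$. With \eqref{upper2} this gives $E\le C\sqrt{1+E}$, and so $E\le C$.
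\end{proof}

Let $\mathcal A$ be the closure of the set of normalized triples $(\varrho,\nu,\Pi)$ with $\varrho$ not arithmetic. It is compact. It contains a triple for every $\varrho$, since we may mix $\varrho$ with a small multiple of the uniform law on $[-1,1]$.

\begin{prop}\label{P34}
For every triple in $\mathcal A$, the measure $\nu$ is absolutely continuous. In particular, if $\varrho$ is not arithmetic, its stationary measure is unique up to a factor and is absolutely continuous.
\end{prop}

\begin{proof}
Let $\varphi$ tend to a Dirac mass in Lemma \ref{L33}. For nonarithmetic $\varrho$, the measures $\alpha_0*\varrho_>^{*i}\le U*\alpha_0$ then have densities on $(3,5)$ with a uniform $L\log L$ bound. The intervals defining $\alpha_0$ and $\varrho_>$ are relatively open, so the bound passes to all triples in $\mathcal A$.

Write $\nu=\nu_{ac}+\nu_{sing}$. Since $P$ preserves absolute continuity, $\nu_{ac}P\le\nu_{ac}$. By Lemma \ref{L31}(a), both parts are invariant.

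Suppose $\nu_{sing}\ne0$. Then $\alpha'=\nu_{sing}|_{(-2,0]}\ne0$, and $\alpha'*\varrho_>^{*i}$ charges $(3,5)$ for some $i$. This measure therefore has a nonzero absolutely continuous part, and so does $\alpha'*\varrho_<^{*j}*\varrho_>^{*i}$ for every $j$. If $jc_0>i$ and the inward steps are taken first, all steps are accepted. The last measure is then bounded by $\nu_{sing}P^{i+j}=\nu_{sing}$, a contradiction. Uniqueness follows from Lemma \ref{L31}(d).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Proposition \ref{P34} gives a solution of \eqref{cell}. Any nontrivial solution produces rejections, so the normalization in \eqref{pi} is possible. If $\eta$ is not arithmetic, the solution is unique up to a factor. If $\varrho_\eta$ has span $\ell$, then $\pi_\eta$ depends only on the integrals of $n$ over the intervals $(-(i+1)\ell,-i\ell)$. These form an invariant measure of the level chain, so they are determined up to a factor.

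Let $\eta_j\to\eta$, and choose triples in $\mathcal A$ with laws $\varrho_{\eta_j}$ and measures $\nu_j$. A subsequence converges in $\mathcal A$ to a triple with law $\varrho_\eta$, whose measure $\nu$ is absolutely continuous. Hence $\nu_j([-r,0])\to\nu([-r,0])$ uniformly for $r\in[0,1]$. By \eqref{pi}, $\pi_{\eta_j}\to\pi_\eta$ in total variation.
\end{proof}

\section{An $L^q$ estimate for the boundary flux}\label{S4}

Let $K=2/\kappa$, and define $q>1$ by
$$
4(N-1)K^2q(q-1)=1 .
$$
Then $q\le5/4$ and $q(N-\frac32)<N-1$.

For $\lambda\ge1$, let $\Gamma$ be the decaying fundamental solution of $\lambda-\Delta$ in $\RR^N$, and let $\Lambda=(\lambda-\Delta)^{1/2}$ on $\RR^{N-1}$. For $f=(f',f_N):\RR^{N-1}\to\RR^N$, put
$$
\SS f=f_N-\Lambda^{-1}\dv f' .
$$
By Mikhlin's theorem, $\SS$ is bounded on $L^q$ uniformly in $\lambda$. It has a large kernel, but it is coercive on a cone.

\begin{lema}\label{L41}
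If $f\in L^q$ and $|f'|\le Kf_N$, then $\|f_N\|_q\le C\|\SS f\|_q$, with an absolute constant $C$.
\end{lema}

\begin{proof}
Replacing $f_N$ by $f_N+|\SS f|$ turns $\SS f$ into $2(\SS f)_+$. We may thus assume that $0\le\SS f\le2f_N$ and $f_N\not\equiv0$. For $s>0$ set
$$
h=e^{-s\Lambda}f_N,\qquad W=e^{-s\Lambda}f',\qquad E=e^{-s\Lambda}\SS f,\qquad b=W/h .
$$
The first three solve $\Delta u=\lambda u$ in the half space. Moreover $|b|\le K$, $0\le E\le2h$ and $(E-h)_s=\dv_xW$.

By interior estimates for positive solutions, the derivatives of $h$, $W$ and $E$ at each height are bounded by a multiple of $h$. This justifies the integrations by parts in $x$ below. For each subharmonic function $F$ that we use, $\int F\,dx$ is convex in $s$ and tends to zero at infinity. Hence $\iint s\,\Delta F=\lim_{s\to0}\int F\,dx$.

Write $\langle u,u'\rangle=\nabla u\cdot\nabla u'+\lambda uu'/(q-1)$. Taking $F=h^q$ and $F=E^q$, and using $h\ge E/2$, we get
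$$
I:=\iint s\,h^{q-2}\langle h,h\rangle=\frac{\|f_N\|_q^q}{q(q-1)},\qquad\iint s\,h^{q-2}\langle E,E\rangle\le\frac{2\|\SS f\|_q^q}{q(q-1)} .
$$
Since $\Delta b=-2\nabla\log h\cdot\nabla b$ and $4(q-1)\le q$,
$$
\begin{aligned}
\Delta(h^q|b|^2)&\ge h^q\big(q(q-1)|b|^2|\nabla\log h|^2-4(q-1)|b||\nabla\log h||\nabla b|+2|\nabla b|^2\big)\\
&\ge h^q|\nabla b|^2 .
\end{aligned}
$$
Therefore $\iint s\,h^q|\nabla b|^2\le K^2\|f_N\|_q^q$.

For $u=E-h$, the equation $u_{ss}=\lambda u-\Delta_xu$ and integration in $x$ give
$$
\begin{aligned}
\int h^{q-2}\langle h,u\rangle\,dx&=\int\Big(h^{q-2}h_su_s+\frac{h^{q-1}u_{ss}}{q-1}\Big)dx\\
&=\int h^{q-2}\big(h_s\dv_xW-\nabla_xh\cdot W_s\big)\,dx\\
&=\int h^{q-1}\big(h_s\dv_xb-\nabla_xh\cdot b_s\big)\,dx .
\end{aligned}
$$
In the last step the two terms containing the undifferentiated $b$ cancel. Multiply by $s$, integrate, and apply the Cauchy--Schwarz inequality:
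$$
\sqrt I\le\sqrt{N-1}\,K\|f_N\|_q^{q/2}+\Big(\frac{2\|\SS f\|_q^q}{q(q-1)}\Big)^{1/2}.
$$
By the choice of $q$, the first term on the right equals $\frac12\sqrt I$.
\end{proof}

For a Lipschitz function $\psi$ on $\RR^{N-1}$ and $s>0$, define
$$
\TT^\psi_sf(y)=\int\nabla\Gamma\big(y-x,\ \psi(y)-\psi(x)+s\big)\cdot f(x)\,dx .
$$
The Fourier transform gives $\TT^0_s=-\frac12\SS e^{-s\Lambda}$.

We use the following form of the theorem of Coifman, McIntosh and Meyer \cite{CMM,CDM}. Let $k$ be odd, smooth on $\RR^N\setminus\{0\}$ and homogeneous of degree $1-N$, and let $A$ be $1$-Lipschitz. Then the operators with kernels $k(y-x,A(y)-A(x))1_{\{|y-x|>s\}}$ are bounded on $L^q(\RR^{N-1})$. The bound depends only on $N$, $q$ and finitely many derivatives of $k$ on the unit sphere.

\begin{lema}\label{L42}
If $|\nabla\psi|\le\delta\le1/4$, then $\|\TT^\psi_s-\TT^0_s\|_{L^q\to L^q}\le C\delta$, uniformly in $s$ and $\lambda$.
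\end{lema}

\begin{proof}
By scaling we may take $\lambda=1$. Let $u=y-x$. The kernel of the difference is bounded by $C\delta|u|(s+|u|)^{-N}e^{-|u|/2}$. Young's inequality handles the regions $|u|\le s$ and $|u|\ge1$.

In the region $s<|u|<1$, replace $s$ by $0$, and replace $\Gamma$ by the Newtonian kernel $\Gamma_0$. The errors are $O(\delta s|u|^{-N})$ and $O(\delta|u|^{2-N})$, and both have integral $O(\delta)$. What remains is $\delta k(u,A(y)-A(x))$, with $A=\psi/\delta$ and
$$
k(u,a)=\delta^{-1}\big(\nabla\Gamma_0(u,\delta a)-\nabla\Gamma_0(u,0)\big)\qquad\text{for }|a|\le|u| .
$$
After an even homogeneous cutoff to the cone $|a|\le2|u|$, this kernel satisfies the hypotheses of the quoted theorem uniformly in $\delta$.
\end{proof}

We now return to $\Omega$. Let $m\ge0$ be a measure on $\overline\Omega$ of mass $1/\lambda$. Let $V$ be a finite vector measure carried by $\{|d|\le\ep\}$, with $\kappa|V|\le\eta\cdot V$. We call $(m,V)$ \emph{$\ep$-admissible} if there is a probability measure $f$ on $\overline\Omega$ such that, for all smooth $\phi$,
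\begin{equation}\label{adm}
\begin{aligned}
&\Big|\int(\lambda-\Delta)\phi\,dm+\int\nabla\phi\cdot dV-\int\phi\,df\Big|\\
&\qquad\le C_0\ep\Big(\int[D^3\phi]_\ep\,dm+\int[D^2\phi]_\ep\,d|V|\Big).
\end{aligned}
\end{equation}
By \eqref{tay} and Lemma \ref{L21}, we can fix $C_0$ so that, for small $\ep$ and all initial laws, the pair
\begin{equation}\label{green2}
m^\ep=\int_0^\infty e^{-\lambda t}p^\ep_t\,dt,\qquad V^\ep=\ep^{-1}b_\ep m^\ep
\end{equation}
is $\ep$-admissible. For $y\in\pO$ put
$$
m_r(y)=r^{-N}m(B(y,r)),\qquad v_r(y)=r^{1-N}|V|(B(y,r)).
$$

\begin{prop}\label{P43}
There are $\lambda_0$, $M$ and $C$ such that, if $\lambda\ge\lambda_0$ and $\ep\le\ep_0(\lambda)$, every $\ep$-admissible pair satisfies
$$
\|v_{M\ep}\|_{L^q(\pO)}+\sup_{r\ge M\ep}\|m_r\|_{L^q(\pO)}\le C .
$$
\end{prop}

\begin{proof}
Let $\tau=M\ep$, with $M\ge8$ and $\lambda\tau^2\le1$. The quantities $X=\|v_\tau\|_q$ and $Y=\sup_{r\ge\tau}\|m_r\|_q$ are finite. For $r\ge\tau$ we have
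$$
|V|(B(y,r))\le C\int_{\pO\cap B(y,2r)}v_\tau\,dS .
$$
Schur's test then gives $\|v_r\|_q\le CX$.

Let $\varphi_r\ge0$ be a standard mollifier supported in $B(0,2r)$, with $\varphi_r\ge cr^{-N}$ on $B(0,r)$. The function $\Gamma_r=\Gamma*\varphi_r$ satisfies, uniformly in $\lambda\ge1$,
$$
\Gamma_r(x)\le C(r+|x|)^{3/2-N},\qquad|D^j\Gamma_r(x)|\le C(r+|x|)^{2-N-j}\quad(j=1,2,3).
$$
For $r=\tau$, the derivative bounds hold with an extra factor $e^{-c\sqrt\lambda|x|}$.

Using $\phi=\Gamma_r(y^*-\cdot)$ in \eqref{adm} gives
\begin{equation}\label{rep}
m*\varphi_r(y^*)=\int\nabla\Gamma_r(y^*-x)\cdot dV(x)+\mathcal E_r(y^*).
\end{equation}
If $y\in\pO$, $|y^*-y|\le4r$ and $r\ge\tau$, a dyadic decomposition shows that
$$
|\mathcal E_r(y^*)|\le C\int|y-x|^{3/2-N}\,df(x)+\frac CM\sum_{j\ge0}2^{-j}(m_{2^jr}+v_{2^jr})(y).
$$
The norm of the right side in $L^q(\pO)$ is at most $C+C(X+Y)/M$.

\emph{Step 1: the bound for $Y$.} For $r$ below a fixed $r_0$, the function $m*\varphi_r$ vanishes at $y^*=y+4r\eta(y)$. Subtract \eqref{rep} at $y^*$ from \eqref{rep} at $y$. The difference of the two kernels is bounded by $Cr(r+|y-x|)^{-N}$. Hence $\|m_r\|_q\le C(1+X)+CY/M$. For $r\ge r_0$, the bound on the mass gives $\|m_r\|_q\le C$. Thus, if $M$ is large,
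$$
Y\le C(1+X).
$$

\emph{Step 2: the bound for $X$.} Fix a small $\delta\le\kappa/4$. Take a finite smooth partition of unity near $\pO$, subordinate to balls. We require that in each doubled ball, after a rotation,
\begin{itemize}
\item $\Omega=\{y_N<\psi(y')\}$, where $\psi\in C^1(\RR^{N-1})$ and $|\nabla\psi|\le\delta$;
\item $|\eta-e_N|\le\delta$, and the oscillation of $\gamma$ is at most $\delta$.
\end{itemize}
Let $\chi$ be a member of the partition. For $y'\in\RR^{N-1}$, let $y=(y',\psi(y'))$ and $y^*=y+4\tau e_N$, and set
$$
G(y')=\int\nabla\Gamma_\tau(y^*-x)\cdot\chi(x)\,dV(x).
$$
Replacing $\chi(x)$ by $\chi(y)$ produces an error with kernel bounded by
$$
C_\chi(\tau+|y-x|)^{2-N}e^{-c\sqrt\lambda|y-x|}.
$$
By Schur's test, its $L^q$ norm is at most $C_\chi\lambda^{-1/2}X$. Where $\chi(y)\ne0$, the left side of \eqref{rep} with $r=\tau$ vanishes. Using Step 1, we obtain
\begin{equation}\label{Gup}
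\|G\|_q\le C+C_\chi(M^{-1}+\lambda^{-1/2})X .
\end{equation}

To bound $G$ from below, let
$$
f^a(x')=\varphi_\tau*(\chi V)(x',\psi(x')+a),\qquad w(x')=\tau^{1-N}\int_{\{|y'-x'|<2\tau\}}\chi(y)\,d|V|(y).
$$
Then $f^a=0$ for $|a|>3\tau$, $|f^a|\le Kf^a_N$, and $|f^a|\le Cw/\tau$. Moreover $G=\int\TT^\psi_{4\tau-a}f^a\,da$. By Lemma \ref{L42},
$$
\|G+\tfrac12\SS\bar f\|_q\le C\delta\|w\|_q,\qquad\text{where }\bar f=\int_{-3\tau}^{3\tau}e^{-(4\tau-a)\Lambda}f^a\,da .
$$
The kernel of $e^{-s\Lambda}$ is positive. For $\tau\le s\le7\tau$ it is at least $c\tau^{1-N}$ on the ball of radius $4\tau$. Thus $|\bar f'|\le K\bar f_N$ and $\bar f_N\ge cw$. Lemma \ref{L41} now gives
$$
\|w\|_q\le C\|G\|_q+C\delta\|w\|_q ,
$$
with $C$ independent of $\delta$, $\lambda$ and $M$.

Choose $\delta$ so that the last term can be absorbed. This fixes the partition. Summing over its members and using \eqref{Gup}, we get $X\le C+C(M^{-1}+\lambda^{-1/2})X$. It remains to take $M$ and $\lambda_0$ large.
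\end{proof}

\section{Uniqueness for the limit problem}\label{S5}

\begin{prop}\label{P51}
Let $\lambda\ge\lambda_0$, with $\lambda_0$ increased if necessary, and let $f$ be a probability measure on $\overline\Omega$. There is at most one pair of finite positive measures, $m$ on $\overline\Omega$ and $\hat\sigma$ on $\pO$, such that
\begin{equation}\label{ell}
\int(\lambda-\Delta)\phi\,dm+\int\gamma\cdot\nabla\phi\,d\hat\sigma=\int\phi\,df\qquad\text{for all smooth }\phi .
\end{equation}
Consequently there is at most one fundamental pair from each point.
\end{prop}

\begin{proof}
The pair $(m,\gamma\hat\sigma)$ is $\ep$-admissible for every $\ep$. Letting $\ep\to0$ in Proposition \ref{P43} shows that $\hat\sigma$ has a density in $L^q(\pO)$.

Let $\vartheta\in L^q(\pO)$ be the difference of two such densities. The difference of the two measures $m$ equals $\dv\Gamma*(\gamma\vartheta\,dS)$, so this function vanishes outside $\overline\Omega$. Use a partition as in Step 2 above. In one of its charts let $\vartheta_\chi=\chi\vartheta\sqrt{1+|\nabla\psi|^2}$, regarded as a function on $\RR^{N-1}$. Exchanging $\chi(x)$ and $\chi(y)$ as before gives, for small $s$,
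$$
\|\TT^\psi_s(\gamma\vartheta_\chi)\|_q\le C_\chi\lambda^{-1/2}\|\vartheta\|_q .
$$
Apply Lemma \ref{L42}, let $s\to0$, and replace $\gamma$ by one of its values $\gamma^0$ in the chart. Then
$$
\|\SS(\gamma^0\vartheta_\chi)\|_q\le C\delta\|\vartheta_\chi\|_q+C_\chi\lambda^{-1/2}\|\vartheta\|_q .
$$
The scalar operator on the left has symbol $\gamma^0_N-i(\gamma^0)'\cdot\zeta\,(\lambda+|\zeta|^2)^{-1/2}$, whose real part is at least $1/2$. By Mikhlin's theorem, its inverse is bounded on $L^q$ uniformly in $\lambda$ and in the chart.

Choose $\delta$ small and sum over the partition. We get $\|\vartheta\|_q\le C\lambda^{-1/2}\|\vartheta\|_q$. Hence $\vartheta=0$ for large $\lambda$, and the measures $m$ coincide as well.

By \eqref{mod}, a fundamental pair has Laplace transforms in time. They solve \eqref{ell} with $f=\delta_x$, and their values for $\lambda\ge\lambda_0$ determine the pair.
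\end{proof}

\section{Convergence}\label{S6}

\begin{lema}\label{L61}
Let $\ep_j\to0$ and let $x_j\in\Omega$ tend to $x$. Let $f_j$ be probability measures on $\Omega\cap B(x_j,\ep_j)$. Assume that either
\begin{enumerate}
\item[(i)] $f_j\le C\ep_j^{-N}dx$, or
\item[(ii)] $f_j=\delta_{x_j}$ and {\rm(F)} holds.
\end{enumerate}
Then there is a fundamental pair $(p,\sigma)$ from $x$. Moreover, $p^{\ep_j}_t\to p_t$ weakly, locally uniformly in $t$, and $\Pi^{\ep_j}\to\pi_{\eta(y)}(dz)\,\sigma(dy,dt)$ vaguely.
\end{lema}

\begin{proof}
We drop the index $j$. By \eqref{tay} and \eqref{mod}, along a subsequence, $p^\ep_t\to p_t$ locally uniformly in $t$ and $\Pi^\ep\to\Pi^*$ vaguely. The family $p_t$ is weakly continuous. The measure $\Pi^*$ is carried by $\{y\in\pO\}$ and has no atoms in time. In the limit, \eqref{fund} holds with its last integral replaced by $\int_{\{t'\le t\}}z\cdot\nabla\phi\,d\Pi^*$.

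Let $\sigma$ be the $(y,t)$-marginal of $(z\cdot\eta(y))\,\Pi^*$. We must show that $\Pi^*=\pi_{\eta(y)}\sigma$. Proposition \ref{P51} then gives convergence of the whole sequence.

By \eqref{mod}, the Laplace transforms of $\Pi^\ep$ converge to those of $\Pi^*$. In view of the normalization in \eqref{pi}, it suffices to prove, for each $\lambda\ge\lambda_0$, that
\begin{equation}\label{goal}
\int_0^\infty e^{-\lambda t}\,\Pi^*(dy,dz,dt)=c(y)\,\pi_{\eta(y)}(dz)\,dS(y)\qquad\text{for some function }c .
\end{equation}

Let $m^\ep$ be as in \eqref{green2}. Adjoin the variable $s=d(y)/\ep$ to the two measures
$$
\ep^{-1}m^\ep(dy)\qquad\text{and}\qquad\ep^{-1}1_{\{y+\ep z\notin\Omega\}}\,m^\ep(dy)\,\mu(dz).$$
For $R\ge M$ and any Borel set $A\subset\{-R\ep<d<0\}$,
\begin{equation}\label{layer}
\ep^{-1}m^\ep(A)\le C_R\int_{A'}m^\ep_{2R\ep}\,dS\le C_R\,S(A')^{1-1/q},
\end{equation}
where $A'$ is the set of points of $\pO$ within distance $2R\ep$ of $A$. The second inequality is Proposition \ref{P43}. Along a further subsequence, the two measures therefore converge vaguely, and their limits have the form
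$$
dS(y)\,\nu_y(ds)\qquad\text{and}\qquad dS(y)\,\Pi_y(ds,dz).
$$
The left side of \eqref{goal} is obtained by integrating out $s$ in the second limit.

By \eqref{flat}, $\Pi_y=\theta_y\,\nu_y\otimes\mu$ with $0\le\theta_y\le1$. Here $\theta_y=1$ where $s+z\cdot\eta(y)>0$, and $\theta_y=0$ where $s+z\cdot\eta(y)<0$. Insert $\Phi=\ep\chi(y)\phi(d(y)/\ep)$, with $\chi\in C(\RR^N)$ and $\phi\in C_c(\RR)$, in the identity
$$
\int(\lambda-L_\ep)\Phi\,dm^\ep=\int\Phi\,df .
$$
Letting $\ep\to0$ gives
$$
\int_{\pO}\chi(y)\int\big(\phi(s+z\cdot\eta(y))-\phi(s)\big)\,d(\nu_y\otimes\mu-\Pi_y)\,dS(y)=0 .
$$
Thus, for a.e.\ $y$, the measure $\nu_y$ and the image of $\Pi_y/\mu(B)$ under $\xi=z\cdot\eta(y)$ form a stationary pair for $\varrho_{\eta(y)}$.

If $\eta(y)$ is not arithmetic, Proposition \ref{P34} shows that $\nu_y$ is absolutely continuous. The set $\{s+z\cdot\eta(y)=0\}$ is then null, and the $z$-marginal of $\Pi_y$ is a multiple of $\pi_{\eta(y)}$.

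The arithmetic directions are countable, so it remains to treat one of them. Let it be $\eta_0$, with span $\ell$, and let $Z=\{y\in\pO:\eta(y)=\eta_0\}$. The process started at $x'$ stays in the hyperplanes $(y-x')\cdot\eta_0\in\ep\ell\ZZ$.

\emph{Case} (i). We claim that $\nu_y(\ell\ZZ)=0$ for a.e.\ $y\in Z$. Fix $R\ge M$ and $\delta>0$. Let $O$ be a neighborhood of $Z$ in which $|\eta-\eta_0|<\delta/(4R)$, and put
$$
A=\{y\in O:\ -R\ep<d(y)<0,\ \dist(d(y)/\ep,\ell\ZZ)<\delta\}.
$$
Let $A_{x'}$ be the part of $A$ in the hyperplanes associated with $x'$. By \eqref{flat}, for small $\ep$, every $y'\in(A_{x'})'$ satisfies
$$
\dist\big((y'-x')\cdot\eta_0/\ep,\ \ell\ZZ\big)<2\delta .
$$
For fixed $y'$, the set of points $x'$ satisfying this has $f$-measure at most $C_\ell\delta$, by (i). Apply \eqref{layer} to the process started at $x'$, integrate with respect to $f$, and use Jensen's inequality. We get $\ep^{-1}m^\ep(A)\le C_{R,\ell}\,\delta^{1-1/q}$. The conditions defining $A$ in the variables $(y,s)$ are open, so the claim follows by letting $\ep\to0$ and then $\delta\to0$.

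It follows that $\theta_y$ is determined $\nu_y\otimes\mu$-a.e. The masses $\nu_y((-(i+1)\ell,-i\ell))$ form an invariant measure of the level chain. Hence the $z$-marginal of $\Pi_y$ is a multiple of $\pi_{\eta_0}$.

\emph{Case} (ii). By (F), almost all of $Z$ is covered by countably many balls in which $\Omega$ coincides with a half space. In such a ball, $s$ takes only the values $a_\ep-i\ell$, where $i\ge0$ and $a_\ep\in[-\ell,0)$. A jump from level $i$ is suppressed exactly when $z\cdot\eta_0\ge(i+1)\ell$. Pass to a diagonal subsequence along which $a_\ep$ converges for each ball. Then $\nu_y$ and $\Pi_y$ obey the same rule on the limiting levels. Again $\nu_y$ is invariant for the level chain, and the $z$-marginal of $\Pi_y$ is a multiple of $\pi_{\eta_0}$.

This proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Lemma \ref{L61}(i) gives a fundamental pair from every $x\in\overline\Omega$. It is unique by Proposition \ref{P51}.

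By \eqref{fund} and \eqref{mod}, the pairs from points $x_j\to x$ are precompact. Since $\gamma$ is continuous, every limit is the pair from $x$. As $\bar g$ is continuous and $\sigma$ has no atoms in time, $u$ is continuous.

Under either hypothesis of Lemma \ref{L61}, formula \eqref{duh} gives
\begin{equation}\label{avg}
\int u^{\ep_j}(\cdot,t_j)\,df_j\to u(x,t)\qquad\text{whenever }t_j\to t\text{ in }[0,T].
\end{equation}
In case (ii) this is uniform convergence.

In general, the functions $u^\ep$ are uniformly bounded, by \eqref{duh} and \eqref{mod}. Suppose that convergence in $L^p$ fails. Then there are $c>0$, $\ep_j\to0$, $t_j$ and a sign such that the sets
$$
A_j=\{\pm(u^{\ep_j}-u)(\cdot,t_j)>c\}
$$
have measure at least $c$. For some $x_j\in\Omega$ we then have $|A_j\cap B(x_j,\ep_j)|\ge c'\ep_j^N$. Let $f_j$ be the uniform law on this intersection. Along a subsequence for which $(x_j,t_j)$ converges, \eqref{avg} contradicts the continuity of $u$.
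\end{proof}

\section{The Neumann case and the invariance principle}\label{S7}

\begin{proof}[Proof of Corollary \ref{C1}]
Let $f\in L^2(\Omega)$ be a probability density and let $\lambda\ge\lambda_0$. Let $m\in H^1(\Omega)$, $m\ge0$, solve $(\lambda-\Delta)m=f$ with the homogeneous Neumann condition. By Green's formula, $(m\,dx,m\,dS)$ satisfies \eqref{ell} with $\eta$ in place of $\gamma$.

Suppose that $\gamma=\eta$. By Proposition \ref{P51}, this pair is the $f$-average of the Laplace transforms of the fundamental pairs. Extend $g$ boundedly and continuously to all $t\ge0$, and denote Laplace transforms by hats. Then \eqref{sol} gives
$$
\int\hat uf\,dx=\int u_0m\,dx+\int_{\pO}\hat{\bar g}\,m\,dS .
$$
The weak solution of the Neumann problem with flux $\bar g$ satisfies the same identity for all such $f$ and $\lambda$. So the two solutions coincide.

Conversely, suppose that the limit is the Neumann solution for $g=0$ and every $u_0$. Then \eqref{ell} holds with this same $m$ and some $\hat\sigma$. Subtracting the two identities gives
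$$
\int\nabla\phi\cdot(\gamma\,d\hat\sigma-\eta\,m\,dS)=0\qquad\text{for all smooth }\phi .
$$
Taking $\phi=\chi\phi_\delta$ with $\chi$ smooth, and letting $\delta\to0$, we find $\hat\sigma=m\,dS$. Hence $\int_{\pO}(\gamma-\eta)\cdot\nabla\phi\;m\,dS=0$. These functions $m$ span the domain of the Neumann Laplacian, which is dense in $H^1(\Omega)$. Their traces therefore span a dense subspace of $L^2(\pO)$, and $\gamma=\eta$ on $\pO$. Every unit vector is the normal at some point of $\pO$, so the criterion holds.

If $\varrho_\eta$ is symmetric, then $n=1$ solves \eqref{cell}, and $\pi_\eta=(z\cdot\eta)_+\mu$. For even $\mu$ this gives $\gamma(\eta)=\frac12\int z\,(z\cdot\eta)\,d\mu=\eta$.

The measure \eqref{ex} is positive and satisfies \eqref{mom}, by symmetry and the choice of $a$. Its $z_N$-marginal is that of $\mu_0$, which is symmetric. Since $\int z_1^2(z_N^2-a)\,d\mu_0=0$,
$$
\gamma_1(e_N)=\int z_1(z_N)_+\,d\mu=\frac\beta2\int z_1^2\big(|z_N|-\sqrt a\big)(z_N^2-a)\,d\mu_0>0 .
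$$
Thus $\gamma(e_N)\ne e_N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
Take $g=0$. The maps $u_0\mapsto u(\cdot,t)$ inherit the semigroup property from $e^{tL_\ep}$ by uniform convergence. By Theorem \ref{T2}, they form a conservative Feller semigroup on $C(\overline\Omega)$. Uniform convergence of Markov semigroups to a Feller semigroup, together with convergence of the initial laws, implies convergence in law in the Skorokhod space \cite[Theorem 4.2.11]{EK}.

The limit $X$ has continuous paths, because the jumps have size at most $\ep$. By \eqref{fund} and the Markov property, $\phi(X_t)-\int_0^t\Delta\phi(X_{t'})\,dt'$ is a submartingale whenever $\phi\in C^2(\RR^N)$ and $\gamma\cdot\nabla\phi\le0$ on $\pO$. This is the submartingale formulation of reflection in the direction $-\gamma$, as in \cite{SV}.
\end{proof}

\end{document}
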